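\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\title{Rapid Mixing of Random Walks on Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random walk samples a manifold efficiently only if Brownian motion on that manifold mixes quickly. We prove that it does so on every smooth complex projective complete intersection. For equations of degree $d$ on $\CP^n$ with condition number $\kappa$, the spectral gap is at least $1/((nd)^C\log\kappa)$, where $C$ is an absolute constant. This holds in every dimension and codimension and without any curvature assumption, although the degree of the variety can be exponential in $n$. The dependence on $\kappa$ is optimal. As a consequence, the step-and-project walk on the zero set of a random polynomial system mixes from a typical starting point in a polynomial number of steps.
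\end{abstract}
\maketitle

\section{Introduction}

Geodesic random walks converge to Brownian motion as the stepsize tends to zero~\cite{Jor}. Schwarz, Herrmann, Sturm and Wardetzky~\cite{SHSW} showed that geodesics may be replaced by any second-order retraction. On a manifold given by equations, this yields a simple algorithm: take a random tangent step and project back. They also proved that the stationary measure converges to the volume measure. For the number of steps needed to explore the manifold they offer a heuristic, based on cover times.

The main obstacle to a rigorous count is the mixing time of Brownian motion itself. Even exact simulation, now available for elliptic diffusions~\cite{BJL}, does not remove it. Known mixing bounds on manifolds assume positive or nonnegative curvature~\cite{MS,GS}, or start from a log-Sobolev inequality or a dissipativity condition~\cite{GV,CZS}. Zero sets of polynomials come with none of these. For example, $n-1$ quadratic equations on $\CP^n$ define a Riemann surface of area $2^{n-1}\pi$ and genus of order $n2^n$. A local walk can mix on it in polynomial time only if this exponentially large surface has no bottleneck.

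We show that no smooth complex complete intersection has such a bottleneck. The inverse spectral gap is bounded by a polynomial in the number of variables and the degree of the equations, times the \emph{logarithm} of the condition number, see Theorem~\ref{thm:gap}. This is a quantitative form of the classical theorem that complete intersections of positive dimension are connected. We then prove that the projection-based walk of~\cite{SHSW} inherits rapid mixing, see Section~\ref{ssec:walk}. For random equations the resulting number of steps is polynomial in the number of variables and the degree alone, see Section~\ref{ssec:random}.

The spectral geometry of algebraic sets was studied by Gromov~\cite{Gro}. For one-parameter degenerations, Dai and Yoshikawa~\cite{DY} showed that the small eigenvalues of curves have the order of the inverse logarithm of the parameter, and Cao~\cite{Cao} extended this to higher dimensions. Their constants depend on the family. Ancona and Gayet~\cite{AG1,AG2} bounded the spectral gap of random submanifolds of large degree in a fixed ambient manifold, with an inverse polynomial bound for curves. These results do not control the dependence on the number of variables. We are not aware of an earlier bound that is polynomial in $n$, even for the curve defined by random quadrics. Points on algebraic varieties can also be sampled by slicing and by homotopy continuation~\cite{BM,BP}. Such methods do not move along the variety and give no information about its Brownian motion.

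Our proof does not use curvature. It converts a bottleneck into an almost invariant subspace of an irreducible representation of $SU(n+1)$, which cannot exist. The representation is the space of sections of the Ulrich bundle on the Veronese variety, constructed by Eisenbud, Schreyer and Weyman~\cite{ESW}. We also use H\"ormander's Koszul argument~\cite{Hor}, an inequality of Chern--Levine--Nirenberg type, and the passage from a spectral gap to dimension expansion due to Lubotzky and Zelmanov~\cite{LZ}.

\section{Random walks on complete intersections}\label{sec:results}

A \emph{form} is a homogeneous polynomial on $\C^{n+1}$. For a form $p$, let $\|p\|$ be the maximum of $|p|$ on the unit sphere. Points of $\CP^n$ are represented by unit vectors, and $\CP^n$ carries the Fubini--Study metric with distance $\arccos|\langle x,y\rangle|$.

Let $f=(f_1,\dots,f_k)$, $1\le k\le n$, be forms of degrees $d_1,\dots,d_k\geq1$, scaled so that $\|f_i\|=1$. Throughout, $d\ge2$ is a common multiple of the $d_i$. Put
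\[
M=\{x\in\C^{n+1}:|x|=1,\ f(x)=0\},\qquad V=M/S^1\subset\CP^n .
\]

\begin{definition}
The system $f$ is \emph{regular} if $Df(x)$ has rank $k$ at every $x\in M$. Its local and global \emph{condition numbers} are
\[
\kappa(x)=\max\{2,\ 1/\sigma_{\min}(Df(x))\},\qquad \kappa=\max_{x\in M}\kappa(x),
\]
where $\sigma_{\min}$ is the $k$th singular value.
\end{definition}

For regular $f$, the manifold $V$ has complex dimension $m=n-k$ and volume $d_1\cdots d_k\,\pi^m/m!$, and $M$ has real dimension $\ell=2m+1$. We write $\mu$ for the normalized volume measure on either manifold. If $m\geq 1$, both are connected, and $\lambda_1$ denotes the first nonzero eigenvalue of $-\Delta$ for the induced metric. The letter $C$ denotes absolute constants that may change from line to line.

\begin{theorem}\label{thm:gap}
For every regular system with $k<n$,
\[
\lambda_1(V)\ \ge\ \lambda_1(M)\ \ge\ \frac{1}{(nd)^C\log\kappa}\ .
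\]
\end{theorem}

The proof occupies Section~\ref{sec:gap}. It has the following consequence for Brownian motion, whose semigroup is $P_t=e^{t\Delta/2}$.

\begin{corollary}\label{cor:BM}
Let $0<\delta<1/2$. Brownian motion on $M$, started at any point, is within $\delta$ of $\mu$ in total variation at all times $t\ge(nd)^C\log(\kappa)\log(1/\delta)$.
\end{corollary}

\begin{proof}
Let $(u_j)_{j\ge0}$ be an orthonormal eigenbasis of $L^2(\mu)$ with eigenvalues $\lambda_j$. By Lemma~\ref{lem:local}(c) below, the transition density satisfies
\[
\|p_t(x,\cdot)-1\|^2_{L^2(\mu)}=\sum_{j\ge1}e^{-\lambda_jt}u_j(x)^2\le e^{-\lambda_1(t-1)}\,C\,16^{n}d^k\qquad(t\ge1).\qedhere
\]
\end{proof}

\begin{remark}
The dependence on $\kappa$ is optimal. The conic $x_1x_2=ax_0^2$ has $\kappa\asymp a^{-1/2}$ as $a\to0$. Truncate the function $\log|x_1/x_2|/\log(1/a)$ to $[-1,1]$. The result has mean zero, variance tending to one, and Dirichlet integral $8\pi/\log(1/a)$. Hence $\lambda_1(V)\le C/\log\kappa$. We have not tried to optimize the exponent of $nd$.
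\end{remark}

\subsection{Projection-based walks}\label{ssec:walk}
Let $\pi_M$ be the closest point projection onto $M\subset\mathbb R^{2n+2}$. Algorithm~\ref{alg} is the projection-based walk of~\cite{SHSW}, stopped if it reaches a badly conditioned point. We count steps and treat the projection as exact.

\begin{algorithm}
\caption{Step-and-project walk}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} starting point $X_0\in M$; stepsize $\varepsilon$; number of steps $N$; threshold $R$
\For{$0\le i<N$}
\State If $\kappa(X_i)>R$, return $X_i$
\State Draw $v$ uniformly from the sphere of radius $\sqrt\ell$ in $T_{X_i}M$
\State $X_{i+1}:=\pi_M(X_i+\varepsilon v)$
\EndFor
\State \textbf{Return:} $X_N$
\end{algorithmic}
\end{algorithm}

Let $\nu_x$ be the law of the output when $X_0=x$, and let $W_1$ be the Wasserstein distance for the Euclidean metric. The stepsize will depend polynomially only on $\log\kappa$ and on the \emph{average} condition number
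\[
\bar\kappa=\Big(\int_M\kappa(x)^4\,\dd\mu(x)\Big)^{1/4}.
\]

\begin{theorem}\label{thm:walk}
There are absolute constants $C_1,C_2,C_3\geq1$ with the following property. Let $f$ be regular with $k<n$, let $0<\delta<1/2$, and let $P\ge nd\,\bar\kappa\log(\kappa)/\delta$. Run Algorithm~\ref{alg} with
\[
N=\lceil P^{C_1}\varepsilon^{-2}\rceil,\qquad R=P^{C_2},\qquad \varepsilon\le P^{-C_3}.
\]
Then all projections are well defined, and
\begin{equation}\label{eq:mix}
\int_M W_1(\nu_x,\mu)\,\dd\mu(x)\le\delta .
\end{equation}
If also $P\ge\kappa$, then $W_1(\nu_x,\mu)\le\delta$ for every $x\in M$.
\end{theorem}

\subsection{Random equations}\label{ssec:random}
A \emph{Kostlan form} of degree $j$ is a centered complex Gaussian form $g$ with $\E\,g(x)\overline{g(y)}=\langle x,y\rangle^j$. For such equations the condition numbers disappear from the bounds.

\begin{corollary}\label{cor:random}
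Let $M$ be defined by $k<n$ independent Kostlan forms whose degrees divide $d$, and let $0<\delta<1/2$. With probability at least $1-\delta$,
\[
\lambda_1(M)\ge\frac1{(nd)^C\log(1/\delta)},
\]
and Algorithm~\ref{alg}, with parameters depending only on $n,d,\delta$, achieves~\eqref{eq:mix} in at most $(nd/\delta)^C$ steps.
\end{corollary}

Theorem~\ref{thm:walk} and Corollary~\ref{cor:random} are proved in Section~\ref{sec:walk}.

\section{Spectral gap}\label{sec:gap}

The main case of Theorem~\ref{thm:gap} is that of a curve defined by equations of equal degree. In outline, we cut the curve with one more equation to obtain a set $Z$ of $d^n$ points. Given a domain $S$ on the curve, we consider the sections of a homogeneous vector bundle that vanish on $Z\cap S$. If $\partial S$ is a bottleneck, a few more linear conditions make these sections exponentially small on $\partial S$. By the residue theorem, their derivatives on $Z\cap S$ are then exponentially small too. This says that the space of such sections is almost invariant under $SU(n+1)$, which contradicts irreducibility.

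Exponential losses are harmless in most of these steps. We call a quantity \emph{moderate} if it is at most $\kappa^{(nd)^C}$. Thus $d^n$ and $n!$ are moderate, and so is the $(nd)^C$th power of a moderate quantity. When moderate quantities occur in the hypotheses of a lemma, the constants in its conclusion depend only on their constants $C$. For Lelong's volume bound and the Poincar\'e--Lelong formula we refer to~\cite[Chapter III]{Dem}.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:local}
Let $f$ be regular with $k\le n$.
\begin{enumerate}
\item[(a)] In a ball of radius $(nd\kappa(x))^{-C}$ about $x\in M$, the manifold $M$ is a single graph of slope at most one over $T_xM$, and the closest point projection is smooth. The derivatives up to order six of the graph and of the projection are at most $(nd\kappa(x))^C$. The same holds for $V\subset\CP^n$.
\item[(b)] There is $\varrho_0>0$, with $1/\varrho_0$ moderate, such that for $\varrho\le\varrho_0$,
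\[
\dist(x,V)\ge\varrho\quad\Longrightarrow\quad\max_i|f_i(x)|^{1/d_i}\ge\varrho/(2n\kappa).
\]
\item[(c)] An orthonormal eigenbasis of $L^2(M,\mu)$ satisfies $\sum_je^{-\lambda_j}u_j(x)^2\le C\,16^nd^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A form $p$ of degree $j$ is bounded by $e\|p\|$ on the ball of radius $1+1/j$. By Cauchy's estimates, its derivatives of any fixed order $i$ are $O(j^i\|p\|)$ near the unit sphere. Part (a) follows from the implicit function theorem.

For (b), put $\Phi=\max_i|f_i|^{1/d_i}\ge\max_i|f_i|$. At distance exactly $\varrho$ from $V$, the bound follows by Taylor expansion along a normal geodesic. It therefore suffices to show that $\Phi$ has no local minimum at a point $x\notin V$. Let $h_i=f_i^{d/d_i}$, and choose $j$ with $|h_j(x)|$ maximal. The $k-1<n$ equations $h_i(y)h_j(x)=h_j(y)h_i(x)$ hold on a nonconstant holomorphic disc through $x$. On this disc $d\log\Phi(y)=\log|h_j(y)|-d\log|y|$ in homogeneous coordinates. Near $x$ this function is superharmonic and nonconstant, so it has no local minimum.

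For (c), let $u=\sum_{\lambda_j\le s^2}c_ju_j$ with $\sum c_j^2=1$. Extend $u$ to the harmonic function $\sum c_jr^{a_j}u_j$ on the cone over $M$, where $a_j(a_j+2m)=\lambda_j$ and $0\le a_j\le s$. The cone is complex, hence minimal, and has volume density $d_1\cdots d_k$ at its vertex. Apply the mean value inequality for minimal submanifolds~\cite{MiS} to the square of the extension, on the ball $B(x,1/2)\subset B(0,2)$. This gives $u(x)^2\le4^s4^{2m+2}d^k$. Hence $\sum_{\lambda_j\le s^2}u_j(x)^2$ obeys the same bound. Sum over $s\in\mathbb N$ with weights $e^{-(s-1)^2}$.
\end{proof}

If $V$ is a curve, it follows from (a), (c) and interior elliptic estimates that an $L^2(\mu)$-normalized eigenfunction on $V$ with eigenvalue at most one has moderate $C^2$ norm.

The next lemma shows that adding random equations keeps the condition number moderate. It includes the case $k=0$, with $V=\CP^n$ and $\kappa=2$.

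\begin{lemma}\label{lem:random}
Let $f$ be regular, $1\le q\le m$, $A\ge1$ and $0<\delta\le1/2$. For $1\le i\le q$ let $h_i=h_i^0+g_i$ be forms of degrees dividing $d$, where $\|h_i^0\|\le A$ and the $g_i$ are independent Kostlan forms. With probability at least $1-\delta$, we have $\max_i\|g_i\|\le(nd)^C/\delta$, and $(f,h)$ is regular with condition number at most $(A\kappa/\delta)^{(nd)^C}$.
\end{lemma}

\begin{proof}
The maximum of $|g_i|$ over a net of mesh $1/(Cd)$ is at least $\|g_i\|/2$. Hence $\E\|g_i\|\le C\sqrt{n\log d}$. By Sard's theorem, $(f,h)$ is almost surely regular. Let $Y$ be its zero set, of dimension $m'=m-q$. Put $J=\det(HH^*)$, where $H$ is the $q\times m$ matrix of derivatives of $h$ along $V$.

At a fixed $x\in V$, the vector $h(x)$ has density at most one and is independent of $H$. The entries of $H$ are independent Gaussians of variance at least one. Write $J$ as the product of the squared distances of each row from the span of the preceding rows. Conditionally, each factor is the squared norm of a shifted Gaussian vector in $\C^j$ with $j>m'$. Its moment of order $-m'$ is at most that of a standard centered one, namely $(j-m'-1)!/(j-1)!\le1$. The Kac--Rice formula gives
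\[
\E\int_YJ^{-m'-1}\le\int_V\E J^{-m'}\le\vol(V).
\]
With probability at least $1-\delta$, the norms $\|g_i\|$ are therefore bounded as claimed and $\int_YJ^{-m'-1}\le2\vol(V)/\delta$.

On this event, write $Q$ for quantities of the form $(A\kappa/\delta)^{(nd)^C}$. Let $s$ be the minimum of $\sigma_{\min}(D(f,h))$ on $Y$, and suppose that $s\le1$. On $Y$, the Gram determinant of $D(f,h)$ equals $J\det(Df\,Df^*)$. Thus $J\le Qs^2$ within distance $s/Q$ of a minimizer. By Lelong's bound, this part of $Y$ has volume at least $s^{2m'}/Q$. It follows that $s^{-2}\le Q$. Normalizing the $h_i$ costs another factor $Q$.
\end{proof}

\subsection{A homogeneous vector bundle}
Let $\mathcal Q$ be the tautological quotient bundle on $\CP^n$, and let $S_\alpha$ denote a Schur functor. Following~\cite{ESW}, put
\[
F=\cO(n(d-1))\otimes S_{(d-1)(n-1,\dots,1,0)}\mathcal Q^*,\qquad W=H^0(\CP^n,F),\qquad d_*=(n+1)(d-1).
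\]
Give $F$ an invariant Hermitian metric. We use four standard facts.

\begin{enumerate}
\item[(F1)] $W$ is the irreducible representation $S_{(d-1)(n,\dots,1,0)}(\C^{n+1})^*$, by Bott's theorem~\cite{Bott}. By Weyl's formula, $F$ has rank $r=d^{n(n-1)/2}$, and $\dim W=rd^n$. By Schur's lemma we may scale the invariant norm of $W$ so that each evaluation map $W\to F_x$ is a coisometry. This norm is $d^{n/2}$ times the $L^2$ norm for the normalized volume of $\CP^n$.
\item[(F2)] For $1\le j\le n$, all cohomology groups of $F(-jd)$ vanish. Indeed, the weight of this bundle plus $(n,\dots,0)$ is $d\,(n-j,n-1,\dots,0)$. It has a repeated entry, so Bott's theorem applies.
\item[(F3)] There is a holomorphic bilinear pairing $(\cdot,\cdot):F\otimes F\to\cO(d_*)$ that identifies $F$ isometrically with $F^*(d_*)$. This follows from $\det\mathcal Q=\cO(1)$, the symmetry of the staircase partition, and Schur's lemma.
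\item[(F4)] For $1\le j\le n$ and $q\ge1$, every smooth $\bar\partial$-closed $(0,q)$-form $\gamma$ with values in $F(-jd)$ equals $\bar\partial\beta$ for a smooth $\beta$ with $\|\beta\|_{L^2}\le C\|\gamma\|_{L^2}$.
\end{enumerate}

For (F4), recall Parthasarathy's formula~\cite{Par,Kos}. On $(0,q)$-forms with values in an irreducible homogeneous bundle of weight $\alpha$, the $\bar\partial$-Laplacian acts on the $U(n+1)$-isotypic component of highest weight $\nu$ by an absolute constant times $|\nu+\rho|^2-|\alpha+\rho|^2$. Here $2\rho=(n,n-2,\dots,-n)$. This difference is an integer, and by (F2) the eigenvalue zero does not occur. So the Laplacian is bounded below by an absolute constant, which gives (F4).

\begin{lemma}\label{lem:interpolation}
Let $Z\subset\CP^n$ be the zero set of a regular system $h$ of $n$ forms of degree $d$ with moderate condition number. For $x\in Z$ and a unit vector $v\in F_x$, there is $w_{x,v}\in W$ of moderate norm that equals $v$ at $x$ and vanishes on $Z\setminus\{x\}$.
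\end{lemma}

\begin{proof}
Choose $w\in W$ with $\|w\|=1$ and $w(x)=v$. Let $\chi$ be a smooth cutoff that equals one near $x$ and vanishes near the other points of $Z$. By Lemma~\ref{lem:local}, we can arrange that $|\nabla\chi|$ and $1/|h|$ are moderate on the support of $\nabla\chi$.

Let $\iota$ be contraction with $h$ in the Koszul complex with terms $\Lambda^j\C^n\otimes F(-jd)$. We let it commute with $\bar\partial$. Put $\psi=\sum_i\overline{h_i}\,e_i/|h|^2$, so that $\iota\psi=1$, and define
\[
\gamma_0=\chi w,\qquad\gamma_j=\psi\wedge\bar\partial\gamma_{j-1}=\pm\,\psi\wedge(\bar\partial\psi)^{j-1}\wedge\bar\partial\chi\;w\qquad(1\le j\le n).
\]
Then $\gamma_j$ is a smooth $(0,j)$-form of moderate norm, $\iota\gamma_j=\bar\partial\gamma_{j-1}$, and $\bar\partial\gamma_n=0$. Starting from $\beta_{n+1}=0$, use (F4) to solve
\[
\bar\partial\beta_j=\gamma_j-\iota\beta_{j+1},\qquad j=n,\dots,1 .
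\]
Each right hand side is closed, since $\bar\partial(\gamma_{j-1}-\iota\beta_j)=\iota\gamma_j-\iota(\gamma_j-\iota\beta_{j+1})=0$. All $\beta_j$ have moderate $L^2$ norm. The section $w_{x,v}=\gamma_0-\iota\beta_1$ is holomorphic and agrees with $\chi w$ on $Z$.
\end{proof}

Fix a basis $(X_a)$ of $\mathfrak{su}(n+1)$ that is orthonormal for the Hilbert--Schmidt product. Each $X_a$ acts on $W$ as a skew-Hermitian operator of norm at most $dn^2$.

\begin{lemma}\label{lem:expansion}
Let $W''\subset W'\subset W$ be subspaces, with $\dim(W/W')=\beta\dim W$. Suppose that $\dist(X_as,W')\le\eta\|s\|$ for all $a$ and all $s\in W''$. Then
\[
\beta(1-\beta)\dim W\le2(n+1)^2\big(d^2n^4\dim(W'/W'')+\eta^2\dim W\big).
\]
\end{lemma}

\begin{proof}
Consider the Casimir operator $-\sum_a\operatorname{ad}(X_a)^2$ on $\operatorname{End}W$. Its kernel consists of the scalars, by Schur's lemma. Its other eigenvalues are positive integers of the form $|\nu+\rho|^2-|\rho|^2$. Hence the orthogonal projection $\Pi$ onto $W'$ satisfies
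\[
\beta(1-\beta)\dim W=\|\Pi-(1-\beta)I\|_{\rm HS}^2\le\sum_a\|[X_a,\Pi]\|_{\rm HS}^2=2\sum_a\|(I-\Pi)X_a\Pi\|^2_{\rm HS}.
\]
Evaluate the last norms in an orthonormal basis of $W'$ that extends one of $W''$.
\end{proof}

\subsection{Curves defined by equations of equal degree}\label{ssec:curves}
In this subsection $k=n-1$ and all $d_i=d$. Integrals are taken with respect to area on $V$, whose total is $\pi d^{n-1}$.

The first lemma bounds the number of linear conditions that make a form exponentially small on a given set.

\begin{lemma}\label{lem:points}
Let $\chi:V\to[0,1]$ have moderate Lipschitz constant and equal one on a compact set $\Gamma$. Let $L\ge1$ be moderate. There is a finite set $B\subset\Gamma$ with
\begin{equation}\label{eq:B}
|B|\le(nd)^C\log\kappa\int|\nabla\chi|^2+6nd\int\chi^2
\end{equation}
such that every form $p$ of degree $d_*$ that vanishes on $B$ satisfies $|p|\le\|p\|/L$ on $\Gamma$.
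\end{lemma}

\begin{proof}
Give the forms of degree $d_*$ the $L^2$ norm for the uniform probability measure on the sphere. This space has moderate dimension, so $\|p\|_2\le\|p\|\le Q\|p\|_2$ with $Q$ moderate. Let $e_x$ be evaluation at $x$. Among all finite subsets of $\Gamma$, including the empty set, choose $B$ to maximize $L^{|B|}\|\bigwedge_{b\in B}e_b\|$.

Adding a point does not increase this quantity. So every $e_x$ with $x\in\Gamma$ is within $1/L$ of the span of the $e_b$, which proves the last assertion. Removing a point does not increase it either. So each $e_b$ has distance at least $1/L$ from the span of the others. Consequently there are forms $p_b$ with $\|p_b\|_2\le L$, $|p_b(b)|=1$, and $p_b=0$ on $B\setminus\{b\}$.

Suppose that $B\neq\emptyset$, and put
\[
\varphi(x)=\tfrac12\log\sum_{b\in B}|p_b(x)|^2\,|x\wedge b|^2,\qquad a=2(d_*+1)\le4nd .
\]
This is the logarithm of the norm of a vector of forms of degree $d_*+1$ that vanish on $B$. Hence $\Delta\varphi+a$ is a positive measure on $V$, with an atom of mass at least $2\pi$ at each point of $B$.

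Choose $\varrho$, with $1/\varrho$ moderate, so small that the discs $D_b=V\cap B(b,\varrho)$ are disjoint and that $|p_b|\ge1/2$ and $\chi\ge1/2$ on $D_b$. Then $\varphi\ge\log(\varrho/4)$ on $\partial D_b$. The function $\psi=(\varphi-\log(\varrho/8))_+$ is Lipschitz, and $0\le\psi\le K:=(nd)^C\log\kappa$. The measure $\sigma=\Delta\psi+a$ is again positive. Since $\psi-\varphi$ is constant near $\partial D_b$, we have $\sigma(D_b)\ge2\pi$. Integration by parts now gives
\begin{align*}
\frac\pi2|B|&\le\int\chi^2\Big(1+\frac\psi K\Big)\dd\sigma\\
&\le-\frac1K\int\chi^2|\nabla\psi|^2+4\int\chi|\nabla\chi||\nabla\psi|+2a\int\chi^2
\le4K\int|\nabla\chi|^2+2a\int\chi^2.\qedhere
\end{align*}
\end{proof}

For the next two lemmas we fix a further form $g$ of degree $d$, with $\|g\|=1$, such that $(f,g)$ is regular with moderate condition number. Its zero set $Z\subset V$ consists of $d^n$ points. We call an open set $S\subset V$ \emph{admissible} if its boundary $\Gamma$ is smooth and has moderate length, and $1/|g|$ is moderate on $\Gamma$. We say that a form or section \emph{vanishes doubly} at a point if its value and all its first derivatives on $\CP^n$ vanish there.

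\begin{lemma}\label{lem:residue}
Let $S$ be admissible and $x\in Z\cap S$. Let $p$ be a form of degree $d_*$ that vanishes at $x$ and vanishes doubly at the other points of $Z\cap S$. Then, with $Q$ moderate,
\[
|Dp(x)|\le Q\max_\Gamma\,(|p|+|Dp|).
\]
\end{lemma}

\begin{proof}
For $c\in\C^{n-1}$ near zero, the curves $V_c=\{f_i=c_ig,\ 1\le i<n\}$ form a smooth family, and they all contain $Z$. Away from $Z$ they are the fibres of the map $\Phi=f/g$. Let $\Omega=\sum_j(-1)^jx_j\,\dd x_0\wedge\dots\widehat{\dd x_j}\dots\wedge\dd x_n$. Since $d_*+n+1=(n+1)d$, the expression $\Xi=p\,\Omega/g^{n+1}$ is a meromorphic $n$-form on $\CP^n$. It induces the holomorphic one-form $\alpha_c=\Xi/(\dd\Phi_1\wedge\dots\wedge\dd\Phi_{n-1})$ on $V_c\setminus Z$.

In a unitary affine chart centered at $z\in Z$, the functions $(y_1,\dots,y_n)=(f,g)$ are local coordinates, and $V_c$ is the line $y=y_n(c,1)$. Let $J_z$ be the Jacobian determinant of these coordinates. Then
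\[
\alpha_c=\pm\frac{p\,\dd y_n}{J_z\,y_n^2}.
\]
This has no residue at the points where $p$ vanishes doubly. Any small deformation $\Gamma_c\subset V_c$ of $\Gamma$ bounds a domain that meets $Z$ in $Z\cap S$. By the residue theorem,
\begin{equation}\label{eq:I}
I(c):=\int_{\Gamma_c}\alpha_c=\pm\frac{2\pi i}{J_x(x)}\Big(\partial_{y_n}p(x)+\sum_{j<n}c_j\,\partial_{y_j}p(x)\Big).
\end{equation}

Near $\Gamma$, let $\xi_1,\dots,\xi_{n-1}$ be the $(1,0)$-vector fields given by the columns of the pseudo-inverse of $\dd\Phi$. The smooth one-form $\alpha=\Xi(\xi_1,\dots,\xi_{n-1},\cdot)$ restricts to $\alpha_c$ on each fibre. The time-$t$ flow of $\xi_j+\overline{\xi_j}$ carries $\Gamma$ into $V_{te_j}$. Cartan's formula therefore gives
\[
I(0)=\int_\Gamma\alpha,\qquad\partial_{c_j}I(0)=\int_\Gamma\dd\alpha(\xi_j+\overline{\xi_j},\cdot).
\]
On $\Gamma$ we have $\dd\Phi=Df/g$, so the $\xi_j$ and their first derivatives are moderate there. Both integrals are thus bounded by a moderate multiple of $\max_\Gamma(|p|+|Dp|)$. Since $J_x(x)$ and $D(f,g)(x)$ are moderate, the claim follows from~\eqref{eq:I}.
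\end{proof}

We can now prove the isoperimetric inequality on which the theorem rests.

\begin{lemma}\label{lem:iso}
Let $S$ be admissible, and let $\chi:V\to[0,1]$ have moderate Lipschitz constant and equal one on $\Gamma=\partial S$. Then
\[
\min\{|Z\cap S|,|Z\setminus S|\}\le(nd)^C\log\kappa\int|\nabla\chi|^2+162\,d^3n^8\int\chi^2 .
\]
\end{lemma}

\begin{proof}
Denote the minimum by $s_0$, and assume that $s_0\ge1$. Take $B$ from Lemma~\ref{lem:points}, with $L$ to be chosen, and put
\[
W'=\{s\in W:s=0\text{ on }Z\cap S\},\qquad W''=\{s\in W':s\text{ vanishes doubly on }B\}.
\]
By Lemma~\ref{lem:interpolation}, $\dim(W/W')=r|Z\cap S|$. Clearly $\dim(W'/W'')\le(n+1)r|B|$. Below, $Q$ denotes moderate quantities that do not depend on $L$.

Let $s\in W''$ with $\|s\|=1$, let $x\in Z\cap S$, and let $v\in F_x$ be a unit vector. By (F3), $p=(s,w_{x,v})$ is a form of degree $d_*$ with $\|p\|\le Q$. It vanishes doubly on $B$. Lemma~\ref{lem:points}, applied to $p$ and to the forms $x_i\partial_jp$, gives $|p|+|Dp|\le Q/L$ on $\Gamma$.

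The form $p$ vanishes at $x$. It vanishes doubly at the other points of $Z\cap S$, because both $s$ and $w_{x,v}$ vanish there. Lemma~\ref{lem:residue} gives $|Dp(x)|\le Q/L$. As $s(x)=0$, the derivative $Ds(x)$ is intrinsically defined, and $Dp(x)=(Ds(x),v)$. Since $v$ was arbitrary, $|Ds(x)|\le Q/L$.

At a zero of $s$, the value of $X_as$ is, up to sign, the derivative of $s$ along the vector field generated by $X_a$. Hence $|X_as|\le Q/L$ on $Z\cap S$. Subtracting suitable multiples of the sections $w_{x,v}$ gives $\dist(X_as,W')\le Q/L$.

Now fix a moderate $L$ with $(Q/L)^2\le d^{-n}/(8(n+1)^2)$. With $\beta=|Z\cap S|/d^n$, Lemma~\ref{lem:expansion} yields
\[
\frac{rs_0}2\le\beta(1-\beta)\,rd^n\le2(n+1)^3d^2n^4\,r|B|+\frac r4 .
\]
Thus $s_0\le27d^2n^7|B|$, and~\eqref{eq:B} completes the proof.
\end{proof}

\begin{lemma}\label{lem:curve}
If $k=n-1$ and all $d_i=d$, then $\lambda_1(V)\ge1/((nd)^C\log\kappa)$.
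\end{lemma}

\begin{proof}
We may assume that $\lambda=\lambda_1(V)$ is below a small absolute constant. Let $u$ be an $L^2(\mu)$-normalized eigenfunction. Subtract a median, take the positive or the negative part, whichever has the larger norm, and normalize again. This gives $v\ge0$ with moderate Lipschitz constant and
\[
\int v^2=\area(V),\qquad\int|\nabla v|^2\le2\lambda\area(V),\qquad\area\{v>0\}\le\tfrac12\area(V).
\]

\emph{A thin layer.} Let $T=27000\,d^2n^8$. For $j\ge0$ put
\[
t_j=\tfrac12(1+1/T)^j,\qquad A_j=\area\{v>t_j\},\qquad E_j=t_j^{-2}\int_{\{t_j<v\le t_{j+1}\}}|\nabla v|^2 .
\]
Then $\sum_jt_j^2(A_j-A_{j+1}+E_j/\lambda)\le3\area(V)$. On the other hand,
\[
\tfrac34\area(V)\le\int(v^2-\tfrac14)_+\le\sum_j(t_{j+1}^2-t_j^2)A_j\le\frac3T\sum_jt_j^2A_j .
\]
So there is $j$ with $A:=A_j>0$ and $A_j-A_{j+1}+E_j/\lambda\le12A/T$. The function $\theta=\min\{1,T(v/t_j-1)_+\}$ has moderate Lipschitz constant, and
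\begin{equation}\label{eq:layer}
\area\{\theta>0\}=A,\qquad\area\{0<\theta<1\}\le\frac{12A}T,\qquad\int|\nabla\theta|^2\le12T\lambda A .
\end{equation}
In particular, $\int|\nabla\theta|\le12\sqrt\lambda\,A$.

\emph{Choice of $Z$.} Let $g$ be a Kostlan form of degree $d$, and let $Z$ be its zero set on $V$. For Lipschitz $\phi$, the Poincar\'e--Lelong formula reads
\[
\sum_{z\in Z}\phi(z)-\frac d\pi\int\phi=-\frac1{2\pi}\int\nabla\phi\cdot\nabla\log|g| .
\]
At each point, $|\nabla\log|g||$ is $\sqrt d$ times the modulus of a ratio of independent standard complex Gaussians. Its mean is therefore at most $C\sqrt d$. Apply the formula to $\phi_-=(4\theta-3)_+$ and $\phi_+=\min\{4\theta,1\}$. The right hand side has expected modulus at most $C\sqrt{d\lambda}\,A$. As $\lambda$ is small, with probability at least $3/4$ its modulus is at most $dA/(4\pi)$ for both functions.

By Lemma~\ref{lem:random}, we can fix such a $g$ for which $(f,g)$ has moderate condition number. Rescale it to norm one. For $1/4<t<3/4$ and $S=\{\theta>t\}$ we have $\phi_-\le1_S\le\phi_+$. Moreover $\int\phi_-\ge3A/4$, $\int\phi_+\le A$, and $|Z|=d^n\ge2dA/\pi$. Hence
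\begin{equation}\label{eq:count}
\min\{|Z\cap S|,|Z\setminus S|\}\ge\frac{dA}{2\pi}.
\end{equation}

\emph{Choice of $S$.} The values $t\in(1/4,3/4)$ at distance at least $d^{-n}/8$ from $\theta(Z)$ form a set of measure at least $1/4$. By Sard's theorem and the coarea formula, one of them has a smooth level set $\Gamma$ of moderate length. Then $1/\dist(\Gamma,Z)$ is moderate. By Lemma~\ref{lem:local}(b) for the system $(f,g)$, the set $S$ is admissible.

Apply Lemma~\ref{lem:iso} with $\chi=\min\{1,4\theta,4-4\theta\}$. By~\eqref{eq:layer} and~\eqref{eq:count},
\[
\frac{dA}{2\pi}\le(nd)^C\log(\kappa)\,T\lambda A+162\,d^3n^8\,\frac{12A}T .
\]
The last term equals $0.072\,dA$, which is less than $dA/(4\pi)$. The lemma follows.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Decompose $L^2(M)$ under the circle action. The invariant functions give the spectrum of $V$. On functions of weight $j\ne0$, the Rayleigh quotient is at least $j^2$. Hence $\lambda_1(V)\ge\lambda_1(M)\ge\min\{1,\lambda_1(V)\}$. It remains to bound $\lambda=\lambda_1(V)$ when $\lambda\le1$. Let $u$ be an $L^2(\mu)$-normalized eigenfunction.

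\emph{Curves with unequal degrees.} Let $m=1$ and let $\varrho$ be small. Put $h_i=Af_i^{d/d_i}+g_i$, with Kostlan forms $g_i$ of degree $d$ and $A=(nd)^C(2n\kappa/\varrho)^d$. By Lemma~\ref{lem:random} with $k=0$, we can choose the $g_i$ so that $h$ is regular, the logarithm of its condition number is at most $(nd)^C\log(\kappa/\varrho)$, and $\|g_i\|<A(\varrho/(2n\kappa))^d$. By Lemma~\ref{lem:local}(b), the curve $Y=\{h=0\}$ lies within distance $\varrho$ of $V$. By Lemma~\ref{lem:curve},
\begin{equation}\label{eq:Y}
\lambda_1(Y)\ge\frac1{(nd)^C\log(\kappa/\varrho)}.
\end{equation}

Let $\pi_V$ be the closest point projection onto $V$, and let $\omega$ be the K\"ahler form. If $1/\varrho$ exceeds a moderate bound, then on the $\varrho$-neighborhood of $V$ the retraction along normal geodesics has differential of norm at most two. The homotopy formula gives $\omega-\pi_V^*\omega=\dd\beta$ with $|\beta|\le C\varrho$. For smooth $\phi$ on $V$, Stokes' theorem yields
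\[
\int_Y(\phi\circ\pi_V)\,\omega=\deg(\pi_V|_Y)\int_V\phi\,\omega-\int_Y\dd(\phi\circ\pi_V)\wedge\beta .
\]
The case $\phi=1$ identifies the degree with the ratio of the areas. So the mean of $\phi\circ\pi_V$ on $Y$ differs from the mean of $\phi$ on $V$ by at most $C\varrho\max|\nabla\phi|$. Apply this to $u$, $u^2$ and $|\nabla u|^2$. The test function $u\circ\pi_V$ then shows that
\[
\lambda_1(Y)\le\frac{4\lambda+Q\varrho}{1-Q\varrho},
\]
where $Q$ is moderate and independent of $\varrho$. Take $\varrho=\kappa^{-(nd)^{C'}}$, with an absolute constant $C'$ so large that $Q\varrho$ is at most a quarter of the right hand side of~\eqref{eq:Y}. This proves the theorem for all curves.

\emph{Higher dimensions.} Let $m\ge2$. Cut $V$ by $m-1$ independent Kostlan linear forms $h$ to obtain a curve $Y$, with normalized area measure $\mu_Y$. The area of $Y$ is almost surely constant. Let $H$ and $J$ be as in the proof of Lemma~\ref{lem:random}. Then $\E J(x)=m!$, and the Kac--Rice formula gives $\E\mu_Y=\mu$. It also shows that $\E[\mu_Y\otimes\mu_Y]$ has density
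\[
\frac{\E[J(x)J(y)\mid h(x)=h(y)=0]}{(m!)^2\,(1-|\langle x,y\rangle|^2)^{m-1}}
\]
with respect to $\mu\otimes\mu$.

By the Cauchy--Binet formula, $J(x)$ and $J(y)$ are sums of squared moduli of homogeneous holomorphic polynomials in the conditioned Gaussian vector. Bombieri's inequality~\cite{BBEM} states that $\E|p_1p_2|^2\ge\E|p_1|^2\,\E|p_2|^2$ for such polynomials. The numerator is therefore at least the product of the two conditional means. Regard $T_xV$ as a subspace of $x^\perp$. The conditioning does not affect $h$ on $T_xV\cap y^\perp$, which has dimension at least $m-1$. So each conditional mean is at least $(m-1)!$, and the density is at least $m^{-2}$. Consequently,
\[
\E\operatorname{Var}_{\mu_Y}(u)=\tfrac12\,\E\iint(u(x)-u(y))^2\,\dd\mu_Y\dd\mu_Y\ge m^{-2}.
\]

Put $\delta=1/(2m^2\max u^2)$. By Lemma~\ref{lem:local}(c), $1/\delta$ is moderate. By Lemma~\ref{lem:random} and the case of curves, $1/\lambda_1(Y)\le(nd)^C\log\kappa$ with probability at least $1-\delta$. Hence
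\[
\frac1{m^2}\le(nd)^C\log(\kappa)\;\E\int|\nabla u|^2\,\dd\mu_Y+\delta\max u^2=(nd)^C\log(\kappa)\,\lambda+\frac1{2m^2}.\qedhere
\]
\end{proof}

\section{Convergence of the walk}\label{sec:walk}

We compare Algorithm~\ref{alg} with Brownian motion on the set $U=\{x\in M:\kappa(x)\le R\}$. Let $\mathcal K_\varepsilon\psi(x)=\E\,\psi(\pi_M(x+\varepsilon v))$ be the transition operator of one step.

\begin{lemma}\label{lem:step}
Let $R\geq2$, $0<\tau\le1$, $G=(ndR/\tau)^C$ and $\varepsilon\le1/G$. Let $\psi=P_t\phi$, where $t\ge\tau$ and $\phi$ is measurable with $|\phi|\le1$. Then, on $U$,
\[
\big|\mathcal K_\varepsilon\psi-\psi-\tfrac12\varepsilon^2\Delta\psi\big|\le G\varepsilon^3,\qquad|\mathcal K_\varepsilon\psi-P_{\varepsilon^2}\psi|\le G\varepsilon^3 .
\]
\end{lemma}

\begin{proof}
We first bound derivatives by Bernstein's method. Let $x\in U$. By Lemma~\ref{lem:local}(a), there are $A=(ndR)^C$ and a cutoff $\zeta$ with $0\le\zeta\le1$ and $|\nabla\zeta|^2+|\Delta\zeta|\le A$, equal to one within distance $1/A$ of $x$. On its support, the curvature tensor and its first three derivatives are at most $(ndR)^C$. Put
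\[
w_j=|\nabla^jP_{t-\tau/2+s}\phi|^2,\qquad\eta=s\zeta^2,\qquad\mathcal H=\partial_s-\tfrac12\Delta\qquad(0\le s\le1).
\]
Then $\mathcal Hw_0=-w_1$. After enlarging $A$, Bochner's formula gives $\mathcal Hw_j\le-w_{j+1}+A\sum_{i=1}^jw_i$ for $1\le j\le4$ on the support of $\zeta$. Using $|\nabla w_j|^2\le4w_jw_{j+1}$ and $|\nabla\eta|^2\le4A\eta$, we get
\[
\mathcal H(\eta^jw_j)\le-\tfrac12\eta^jw_{j+1}+CA\,\eta^{j-1}\sum_{i=1}^jw_i .
\]
If $b$ is a sufficiently large multiple of $A$, it follows that $\mathcal H\sum_{j=0}^4b^{-j}\eta^jw_j\le0$. By the maximum principle this sum is at most one. Taking $s=\tau/2$, the first four derivatives of $\psi$ are at most $(ndR/\tau)^C$ within distance $1/A$ of $x$.

Projection is a second-order retraction~\cite{AM}. That is, the curve $s\mapsto\pi_M(x+sv)$ has initial velocity $v$ and vanishing initial covariant acceleration. Its first three derivatives are bounded by Lemma~\ref{lem:local}(a). Since $v$ is centered with identity covariance, Taylor's formula gives the first estimate. The second follows by Taylor expansion in time, as $\partial_t^2P_t\phi=\frac14\Delta^2P_t\phi$.
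\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Put $\delta'=\delta/100$. We choose $t_*$, $R$, $1/\tau$ and the lower bound for $1/\varepsilon$, in this order, as sufficiently large fixed powers of $P$. First choose $t_*=P^{C_1}$ so that Corollary~\ref{cor:BM} applies with accuracy $\delta'$.

Since $M$ is minimal in the sphere, its coordinate functions satisfy $\Delta x=-\ell x$. Brownian motion $(B_t)$ started at $x$ therefore obeys
\begin{equation}\label{eq:displacement}
\E|B_\tau-x|^2=2(1-e^{-\ell\tau/2})\le\ell\tau .
\end{equation}

Let $\sigma$ be the first index $i$ with $X_i\notin U$. Let $\phi$ be $1$-Lipschitz, shifted so that $|\phi|\le1$. By Lemma~\ref{lem:step}, the sequence $P_{\tau+(N-i)\varepsilon^2}\phi(X_i)$, stopped at $\sigma$, has conditional mean increments of size at most $G\varepsilon^3$. Its initial value is within $2\delta'$ of $\int\phi\,\dd\mu$. Moreover $|P_\tau\phi-\phi|\le\sqrt{\ell\tau}$ by~\eqref{eq:displacement}. Hence
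\begin{equation}\label{eq:W}
W_1(\nu_x,\mu)\le2\delta'+\sqrt{\ell\tau}+NG\varepsilon^3+2\,\mathbb P_x(\sigma<N).
\end{equation}
Here $NG\varepsilon^3\le2t_*G\varepsilon$, so the second and third terms can each be made smaller than $\delta'$. If $P\ge\kappa$, the last term vanishes. This proves the final assertion of the theorem.

To bound the last term in general, let $\sigma'$ be the Brownian hitting time of $K=\{x:\kappa(x)\ge R/2\}$. Put $w(x)=\E_xe^{-\sigma'/t_*}$, so that $P_sw\le e^{s/t_*}w$. The function $w$ is the equilibrium potential of $K$ for the form $\int(\chi^2+\frac12t_*|\nabla\chi|^2)\,\dd\mu$. Thus $\int w\,\dd\mu$ is the minimum of this form over functions with $\chi\ge1$ on $K$, see~\cite[Chapters 2 and 4]{FOT}. Take $\chi(x)=\min\{1,(2-R/(2\kappa(x)))_+\}$. Since $1/\kappa(x)$ has Lipschitz constant at most $(nd)^C$, we obtain
\[
\int w\,\dd\mu\le\big(1+t_*(nd)^CR^2\big)\,(4\bar\kappa/R)^4\le\delta'
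\]
for $R=P^{C_2}$ with $C_2$ large.

Let $\psi=P_\tau w$. Points outside $U$ have distance at least $1/((nd)^CR)$ from $M\setminus K$. By~\eqref{eq:displacement}, we can choose $\tau$ so that $\psi\ge1/2$ outside $U$. Since $\frac12\Delta\psi\le\psi/t_*$, Lemma~\ref{lem:step} gives $\mathcal K_\varepsilon\psi\le(1+\varepsilon^2/t_*)\psi+G\varepsilon^3$ on $U$. Therefore
\[
\mathbb P_x(\sigma<N)\le2\,\E_x\psi(X_{\sigma\wedge N})\le2e^2\big(\psi(x)+NG\varepsilon^3\big).
\]
The $\mu$-integral of the right hand side is at most $4e^2\delta'$. Integrating~\eqref{eq:W} proves~\eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let $g=(g_1,\dots,g_k)$ be the Kostlan system. By Lemma~\ref{lem:random}, with probability at least $1-\delta/2$ we have $\log\kappa\le(nd)^C\log(1/\delta)$ and $\max_i\|g_i\|\le(nd)^C/\delta$.

On $x^\perp$, the matrix $Dg(x)$ is $\operatorname{diag}(\sqrt{d_i})$ times a standard Gaussian $k\times n$ matrix $H$. The volume of $V$ is almost surely constant. By the Kac--Rice formula, at a $\mu$-random point of $V$ the law of $H$ is weighted by $\det(HH^*)$. This makes $HH^*$ a complex Wishart matrix with $n+1$ degrees of freedom. The diagonal entries of its inverse are reciprocals of Gamma variables of shape $m+2$, so their second moments are $1/(m(m+1))\le1$. Hence
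\[
\E\int\sigma_{\min}(Dg)^{-4}\,\dd\mu\le k^2 .
\]
By Markov's inequality, after discarding a further event of probability $\delta/2$ we have $\bar\kappa\le(nd/\delta)^C$. Now apply Theorems~\ref{thm:gap} and~\ref{thm:walk}.
\end{proof}

\subsection*{Unequal degrees and real zero sets}
For equations of unequal degrees, our bounds are polynomial in the least common multiple of the degrees. This suffices for bounded degrees, but we expect that the maximal degree can be used instead. The restriction to complex zeros is more serious. A well-conditioned real complete intersection can be disconnected, so Theorem~\ref{thm:gap} has no direct real analogue. It remains open which conditions on real equations, other than positive curvature, guarantee that the step-and-project walk mixes rapidly on each component.

\end{document}
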